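# A short proof of Tessera's left-inverse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessera proved that a thin-sparse matrix, or a matrix in a polynomially weighted Schur algebra, over a doubling space has a left inverse bounded on every $\ell^q$ as soon as it is bounded below on one $\ell^p$. We give a short proof from Schur's test and Hölder's inequality. It uses no covering, no partition of unity and no external Wiener-type lemma.

## 1. Introduction

For a matrix $A=(a_{yx})_{y\in Y,\,x\in X}$, put $|A|=(|a_{yx}|)$ and
$$\lambda_p(A)=\inf_{0\ne f\in\ell^p(X)}\frac{\|Af\|_p}{\|f\|_p},\qquad 
\|A\|_S=\max\Big(\sup_y\sum_x|a_{yx}|,\ \sup_x\sum_y|a_{yx}|\Big).$$
Schur's test says that $\|A\|_{q\to q}\le\|A\|_S$ for $1\le q\le\infty$.

Throughout, $(X,d)$ is a metric space of *polynomial growth*: for some $K,n>0$, every ball of radius $t$ has at most $K(1+t)^n$ points. The spaces of [T], which are doubling and have bounded geometry, have this property. Summing over shells gives
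$$\sup_z\sum_x(1+d(z,x))^{-N}<\infty\quad(N>n),\qquad 
\sup_z\sum_xe^{-\varepsilon d(z,x)}\le C\varepsilon^{-n}\quad(0<\varepsilon\le1).\tag{1}$$

A *weight* is a function $\phi=e^\rho$, where $\rho:[0,\infty)\to[0,\infty)$ is concave and $\rho(0)=0$. Weights are nondecreasing and satisfy $\phi(t+t')\le\phi(t)\phi(t')$. Following [GL], a weight is *admissible* if $\rho(t)/t\to0$ as $t\to\infty$. Examples are $(1+t)^\alpha$, which is comparable to $1+t^\alpha$, and $\exp(Ct^\delta)$ with $0<\delta<1$.

For any function $\psi\ge0$, write $\|A\|_\psi=\|(a_{yx}\psi(d(y,x)))\|_S$. For a weight $\omega$, the $X\times X$ matrices with $\|A\|_\omega<\infty$ form the weighted Schur algebra $\mathcal A_\omega$. It is closed under adjoints and, by submultiplicativity, under products.

Tessera's main theorem has two forms.

**Theorem A** ([T, Theorem 1.1]). *Let $Y$ be a set and $A$ a $Y\times X$ matrix with bounded entries. Suppose $A$ is thin-sparse: each row is supported in a ball of radius $r$, and each column has at most $m$ nonzero entries. If $\lambda_p(A)>0$ for some $p\in[1,\infty]$, then $A^*A$ is invertible on $\ell^2$, and $B=(A^*A)^{-1}A^*$ satisfies $\|B\|_S<\infty$.*

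**Theorem B** ([T, abstract and Corollary 1.7]). *Let $\omega$ be an admissible weight with $\omega(t)\ge ct^\alpha$ for some $c,\alpha>0$. If $A\in\mathcal A_\omega$ and $\lambda_p(A)>0$ for some $p\in[1,\infty]$, then $A^*A$ is invertible on $\ell^2$, and $B=(A^*A)^{-1}A^*$ lies in $\mathcal A_\omega$.*

In both cases it follows that, for every $q\in[1,\infty]$, we have $BA=I$ on $\ell^q$, $\|B\|_{q\to q}\le\|B\|_S$ and $\lambda_q(A)\ge1/\|B\|_S$.

### Previous proofs

The first results of this type are due to Aldroubi, Baskakov and Krishtal [ABK], for slanted matrices on $\mathbb Z^d$.

Tessera covers $X$ by balls, colours the covering, and uses Lipschitz cut-offs to find approximate minimizers supported in one ball. He then compares norms in finite dimension, optimizes the radius, and moves from $p$ to $q$ in small steps. For Theorem B he repeats this with band approximations, and finally invokes the inverse-closedness of $\mathcal A_\omega$, due to Gröchenig and Leinert [GL] and Sun [S1].

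The simplest other proofs I know follow Sjöstrand's commutator method. They cut a function into pieces with compactly supported cut-offs, estimate the commutators, and reassemble the pieces. Such proofs were given by:

- Shin and Sun [SS1], and Gröchenig, Ortega-Cerdà and Romero [GOR], for relatively separated subsets of $\mathbb R^d$;
- Gröchenig, Romero, Rottensteiner and van Velthoven [GRRV], for homogeneous groups;
- Sun [S2], Shin and Sun [SS2], and Fang, Shin and Sun [FSS], for Beurling algebras on lattices and graphs.

These results assume a summable envelope for the entries, which matrices in $\mathcal A_\omega$ need not have. Conversely, [SS1] needs no polynomial weight, and I do not reprove that result.

### What is new

The contribution is the proof. We replace cut-offs by multipliers that never vanish and whose *ratios* vary slowly. The commutator with such a multiplier is controlled by the same multiplier, so it is absorbed at once (Lemma 1). There are no pieces to reassemble.

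- Theorem A follows from one pointwise inequality, which handles all exponents simultaneously.
- For Theorem B, we choose the multiplier to suit the function and apply Hölder's inequality (Lemma 2). We keep the small steps in $1/p$ from [ABK, T], but need no truncation or optimization.
- Lemma 1 also gives the decay of $(A^*A)^{-1}$, so inverse-closedness is proved rather than quoted.

Sections 2–4 contain the complete proofs. Section 5 derives the variants in [T] and is not needed for Theorems A and B.

The ingredients have classical sources. Conjugation by exponentials is the method of Combes and Thomas [CT], and exponential weights were used for the $p$-independence of spectra by Hempel and Voigt [HV]. Exponential decay of inverses of band matrices goes back to Demko [D]. The weights $(1+\varepsilon t)^\alpha$ appear in Barnes [B], and Lemma 3 is a variant of the auxiliary weights of [GL]. Lemma 2 is an elementary instance of Rubio de Francia's extrapolation idea [R]. I have not seen Tessera's theorem proved in this way.

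## 2. A weighted lower bound

Let $X$ and $Y$ be subsets of a pseudometric space $(Z,d)$, and let $\phi$ be a weight. Call $u:Z\to(0,\infty)$ *$\phi$-slow* if
$$u(x)\le\phi(d(x,y))\,u(y)\qquad\text{for all }x,y\in Z.$$
If $u$ is $\phi$-slow, so is $1/u$. For each $z$, the function $1/\phi(d(z,\cdot))$ is $\phi$-slow, by the triangle inequality.

Let $A$ be a $Y\times X$ matrix with summable rows, and let $1\le p\le\infty$. Consider the hypothesis
$$\lambda:=\lambda_p(A)>0\quad\text{and}\quad\|E\|_{p\to p}\le\frac\lambda2,\qquad\text{where } E_{yx}=|a_{yx}|\big(\phi(d(y,x))-1\big).\tag{H}$$
By Schur's test, the second condition holds if $\|A\|_{\phi-1}\le\lambda/2$.

**Lemma 1.** *Assume (H). If $u$ is $\phi$-slow, $f$ is bounded and $uf\in\ell^p(X)$, then*
$$\|uf\|_p\le\frac2\lambda\,\|u\,Af\|_p .$$

*Proof.* Slowness gives $|u(x)-u(y)|\le(\phi(d(y,x))-1)\,u(x)$. Hence $|A(uf)-u\,Af|\le E|uf|$ pointwise, and
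$$\lambda\|uf\|_p\le\|A(uf)\|_p\le\|u\,Af\|_p+\tfrac\lambda2\|uf\|_p.\qquad\blacksquare$$

## 3. Proof of Theorem A

Delete the zero rows. For each $y\in Y$, choose a point $\pi(y)$ in the support of row $y$, and measure distances to $y$ as distances to $\pi(y)$. This makes $Z=X\sqcup Y$ a pseudometric space, and $a_{yx}=0$ when $d(y,x)>2r$. Since $\pi$ is at most $m$-to-one, $Z$ has polynomial growth. Rows and columns have boundedly many nonzero entries, so $\|A\|_S<\infty$.

Take $\phi(t)=e^{\varepsilon t}$. Then $\|A\|_{\phi-1}\le(e^{2\varepsilon r}-1)\|A\|_S$, so (H) holds for small $\varepsilon>0$. Apply Lemma 1 with the summable function $u=e^{-\varepsilon d(z,\cdot)}$. For every bounded $f$ and every $z\in X$,
$$|f(z)|\le\|uf\|_p\le\frac2\lambda\|u\,Af\|_p\le\frac2\lambda\sum_{y\in Y}e^{-\varepsilon d(z,y)}\,|Af(y)|.\tag{2}$$
The kernel on the right has finite Schur norm by (1). Hence $\lambda_q(A)>0$ for all $q\in[1,\infty]$.

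In particular, $T=A^*A\ge\lambda_2(A)^2I$ is invertible on $\ell^2$. It has finite Schur norm, and $T_{xx'}=0$ when $d(x,x')>2r$. So the derivation of (2) also applies to $T$, with $p=2$ and $Y=Z=X$. For $f=T^{-1}\delta_x$ it gives
$$|(T^{-1})_{zx}|\le Ce^{-\varepsilon'd(z,x)}$$
with $C,\varepsilon'>0$ independent of $z$ and $x$. Thus $\|B\|_S\le\|T^{-1}\|_S\|A\|_S<\infty$. $\blacksquare$

**Remark.** If $\|A\|_S\le1$ and $r\ge1$, we may take $\varepsilon=\lambda/(8r)$. Then (1) and (2) give
$$\lambda_q(A)\ge c(K,n,r,m)\,\lambda_p(A)^{n+1}\qquad(1\le p,q\le\infty).$$
This is the quantitative form [T, Theorems 5.1 and 5.2], with exponent $n+1$ in place of $4n$. The proof of Theorem A itself needs only uniformly subexponential growth.

## 4. Proof of Theorem B

**Lemma 2.** *Assume (H). Let $q\in[1,\infty]$ with $q\neq p$, let $A$ be bounded on $\ell^q$, and put $1/s=|1/p-1/q|$. If*
$$\kappa:=\sup_{z\in Z}\big\|1/\phi(d(z,\cdot))\big\|_{\ell^s(Z)}<\infty,$$
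*then $\lambda_q(A)\ge\lambda/(2\kappa)$.*

*Proof.* Given $h\ge0$ on $Z$ with $\|h\|_s=1$, put
$$u(x)=\sup_z\frac{h(z)}{\phi(d(z,x))}.$$
Then $u\ge h$, and $u$ is $\phi$-slow, being a supremum of $\phi$-slow functions. Bounding the supremum in $u^s$ by a sum gives $\|u\|_s\le\kappa$.

*Case $q>p$.* Let $f\in\ell^q$. Hölder's inequality shows that $uf\in\ell^p$, and together with Lemma 1 it gives
$$\|hf\|_p\le\|uf\|_p\le\frac2\lambda\|u\,Af\|_p\le\frac{2\kappa}\lambda\|Af\|_q.$$
The supremum of the left side over $h$ is $\|f\|_q$: take $h$ proportional to $|f|^{q/s}$, or point masses if $q=\infty$.

*Case $q<p$.* By density it suffices to treat finitely supported $f\ne0$. Since $\lambda>0$, we may normalize $\|Af\|_q=1$. Take $h=|Af|^{q/s}$, extended by zero. Then $|Af|/u\le|Af|^{q/p}$ wherever $Af\neq0$, so $\|(Af)/u\|_p\le1$. Hölder's inequality and Lemma 1, applied with $1/u$, give
$$\|f\|_q\le\kappa\,\|f/u\|_p\le\frac{2\kappa}\lambda\|(Af)/u\|_p\le\frac{2\kappa}\lambda.\qquad\blacksquare$$

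The next lemma flattens a weight without changing its algebra. For $\omega=(1+t)^\alpha$ it produces $(1+\varepsilon t)^\alpha$.

**Lemma 3.** *Let $\omega$ be an unbounded admissible weight and let $\eta>0$. There is a weight $\phi$ with $\inf\phi/\omega>0$ and $\phi-1\le\eta\,\omega$.*

*Proof.* Let $\phi(t)=\omega(R+t)/\omega(R)$, with $R>0$ to be chosen. This is a weight, and $\phi\ge\omega/\omega(R)$. By concavity of $\rho=\log\omega$, the ratio $\phi/\omega$ is nonincreasing, and $\phi(t)\le e^{t\rho(R)/R}$.

Choose $\tau$ with $\omega(\tau)\ge(1+\eta)/\eta$, and then $R$ so large that $\phi(\tau)\le1+\eta$. For $t\le\tau$ we have $\phi(t)-1\le\eta\le\eta\,\omega(t)$. For $t\ge\tau$ we have $\phi(t)/\omega(t)\le\phi(\tau)/\omega(\tau)\le\eta$. $\blacksquare$

*Proof of Theorem B.* Here $Y=Z=X$. Since $\omega\ge1$, we may assume $\alpha\le1$, after decreasing $c$.

**Step 1: all exponents.** For $\phi(t)=(1+\varepsilon t)^\alpha$ we have $\phi(t)-1\le(\varepsilon t)^\alpha\le\varepsilon^\alpha\omega(t)/c$. So (H) holds for small $\varepsilon$ whenever $\lambda_p(A)>0$. By (1), $\kappa$ is finite when $\alpha s>n$, whatever the value of $\varepsilon>0$. Lemma 2 therefore gives
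$$\lambda_p(A)>0\ \text{ and }\ \Big|\frac1p-\frac1q\Big|<\frac\alpha n\quad\Longrightarrow\quad\lambda_q(A)>0.$$
Finitely many applications show that $\lambda_q(A)>0$ for all $q\in[1,\infty]$.

**Step 2: the inverse.** Since $\lambda_2(A)>0$, the matrix $T=A^*A\in\mathcal A_\omega$ is invertible on $\ell^2$. Step 1, applied to $T$, gives $\mu:=\lambda_\infty(T)>0$. By Lemma 3 there is a weight $\phi$ with $\inf\phi/\omega>0$ and $\|T\|_{\phi-1}\le\mu/2$.

Fix $z\in X$ and a finite set $F\subset X$. Choose $g$ supported on $F$ such that $|g(x)|=\phi(d(z,x))$ and $(T^{-1})_{zx}\,g(x)\ge0$ for $x\in F$. Apply Lemma 1 to $T$, with $p=\infty$, $u=1/\phi(d(z,\cdot))\le 1$ and $f=T^{-1}g\in\ell^2\subset\ell^\infty$:
$$\sum_{x\in F}|(T^{-1})_{zx}|\,\phi(d(z,x))=f(z)\le\|uf\|_\infty\le\frac2\mu\|ug\|_\infty\le\frac2\mu .$$
This bounds the weighted row sums of $T^{-1}$. Since $T^{-1}$ is self-adjoint, it also bounds the column sums. Hence $T^{-1}\in\mathcal A_\omega$, and $B=T^{-1}A^*\in\mathcal A_\omega$. $\blacksquare$

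## 5. The variants in Tessera's paper

### 5.1. Approximation by band matrices ([T, Theorem 1.6])

Suppose that $\|A\|_S<\infty$ and $\|A-A_r\|_S=O(r^{-\beta})$, where $\beta>0$ and the entries of $A_r$ vanish for $d(x,y)>r$. Then the part of $A$ with $2^k<d(x,y)\le2^{k+1}$ has Schur norm $O(2^{-k\beta})$. Summing over $k$ gives $A\in\mathcal A_{(1+t)^\alpha}$ for $0<\alpha<\beta$, so Theorem B applies.

### 5.2. No sparseness assumption ([T, Theorem 1.3])

*Suppose the rows of $A$ are supported in balls of radius $r$, and $A$ is bounded on $\ell^{p_0}$, where $0<p_0<\infty$. Put $p_1=\max(p_0,1)$, with conjugate exponent $p_1'$. If $\lambda_p(A)>0$ for some $p>p_0$ with $p\ge1$, then $\inf_{p_1\le q\le\infty}\lambda_q(A)>0$. If also $p_0\le2$, then $B$ is a left inverse of $A$, uniformly bounded on $\ell^q$ for $p_1\le q\le p_1'$.*

*Proof.* Rows have at most $N=K(1+r)^n$ nonzero entries. Columns have $\ell^q$-norm at most $M=\|A\|_{p_0\to p_0}$ for all $q\ge p_0$. From $(|A||f|)(y)\le N\max_x|a_{yx}f(x)|$ we get $\||A|\|_{q\to q}\le NM$ for these $q$. So (H) holds with $\pi$ and $\phi(t)=e^{\varepsilon t}$ as in Section 3, for small $\varepsilon$.

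Let $f\in\ell^q$ with $q\ge p_1$. Write $G_a(x)$ for the $\ell^a$-(quasi)norm of $Af$ on $\pi^{-1}(x)$. As in (2),
$$|f(z)|\le\frac2\lambda\sum_{x\in X}e^{-\varepsilon d(z,x)}G_p(x).$$
With $\theta=p_0/p<1$, we have
$$G_p\le G_{p_0}^\theta G_\infty^{1-\theta},\qquad G_{p_0}(x)\le C\sum_{d(x,x')\le2r}|f(x')|,\qquad\|G_\infty\|_q\le\|Af\|_q .$$
The middle inequality holds because $Af$ on $\pi^{-1}(x)$ depends only on the boundedly many values $f(x')$ shown. Schur's test and Hölder's inequality now give
$$\|f\|_q\le C\|G_p\|_q\le C'\|f\|_q^\theta\,\|Af\|_q^{1-\theta},$$
with constants independent of $q$. This proves the first claim.

If $p_0\le2$, then $T=A^*A$ is a band matrix, bounded and invertible on $\ell^2$. So $\|T^{-1}\|_S<\infty$, as in Section 3. By duality, $\||A|^*\|_{q\to q}\le NM$ for $1\le q\le p_1'$. The second claim follows. $\blacksquare$

### 5.3. Almost thin-sparse matrices ([T, Theorem 6.2])

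*Let $p_0\ge1$ and $\beta>0$, and let $A$ be bounded on $\ell^q$ for all $q\in[p_0,\infty]$. Suppose that for each integer $r\ge1$ there is a thin-sparse $A_r$, with radius $r$ and $m=r$, such that $\||A-A_r|\|_{q\to q}\le Cr^{-\beta}$ for all these $q$. Then $\lambda_q(A)$ is either identically zero or bounded away from zero on $[p_0,\infty]$.*

*Proof.* The entries of $A_1$ are bounded, and $|A_r|\le|A_1|+|A-A_1|+|A-A_r|$. So $\||A_r|\|_{q\to q}$ is bounded uniformly in $r$ and $q$.

Suppose $\lambda_p(A)>0$. For large $r$ we have $\lambda_p(A_r)\ge\lambda_p(A)/2$. Hence $A_r$ satisfies (H), with $Z$ as in Section 3 and $\phi(t)=e^{\varepsilon t/r}$, for some $\varepsilon$ independent of $r$. By (1), $\kappa^s\le Cr^{n+1}$. For $|1/p-1/q|\le\beta/(2n+2)$, Lemma 2 gives
$$\lambda_q(A)\ge\lambda_q(A_r)-Cr^{-\beta}\ge c\,r^{-\beta/2}-Cr^{-\beta}.$$
The right side is positive for large $r$. Finitely many such steps cover $[p_0,\infty]$. $\blacksquare$

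### 5.4. Sun's weights

Corollary 1.7 of [T] also allows weights that are admissible in the sense of [S1]. Such a weight is a symmetric function $w\ge1$ on $X\times X$, bounded on the diagonal. It comes with a symmetric $v\ge1$ and constants $D>0$ and $\theta\in(0,1)$ such that
$$w(x,y)\le D\big(w(x,z)v(z,y)+v(x,z)w(z,y)\big),\qquad\inf_{\tau>0}\big(a(\tau)+t\,b(\tau)\big)\le Dt^\theta\quad(t\ge1).$$
Here $a(\tau)^2=\sup_x\sum_{d(x,y)<\tau}v(x,y)^2$ and $b(\tau)=\sup_{d(x,y)\ge\tau}v(x,y)/w(x,y)$.

If $w\ge d^\alpha$, then $\mathcal A_w\subset\mathcal A_{(1+t)^\alpha}$, so Theorem B shows that $T=A^*A$ is invertible on $\ell^2$. For completeness, here is Sun's argument that $T^{-1}\in\mathcal A_w$.

Splitting each row and column at distance $\tau$ and using Cauchy–Schwarz gives $\|M\|_v\le a(\tau)\|M\|_{2\to2}+b(\tau)\|M\|_w$. Hence
$$\|M\|_v\le D\|M\|_w^\theta\|M\|_{2\to2}^{1-\theta}\le D\|M\|_w.$$
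Together with the first condition on $w$, this gives $\|MM'\|_w\le2D^2\|M\|_w\|M'\|_w$ and
$$\|M^{2k}\|_w\le2D^2\,\|M^k\|_w^{1+\theta}\,\|M\|_{2\to2}^{k(1-\theta)}.$$
Taking $k$-th roots yields $\lim_k\|M^k\|_w^{1/k}\le\|M\|_{2\to2}$. For $M=I-T/\|T\|_{2\to2}$ the right side is less than $1$, so the Neumann series for $T^{-1}$ converges in $\mathcal A_w$. Thus $B\in\mathcal A_w$.
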